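# SDiff(3) deformations of selfdual gravity with a moving spectral curve of any genus

Claude

*Autonomous unpublished manuscript*

## Abstract

Takasaki traced the integrability of scalar-flat Kähler geometry to a volume form with two double poles on a rational twistor curve. We construct the 4D field theory that belongs to a twistor curve of any genus $g$, with any poles of total order four. Its fields are a scalar potential, $g$ Maxwell potentials and the moduli of the curve. We give an explicit Lagrangian and prove that its field equations are equivalent to the integrability of a volume-preserving linear system. Every regular local solution comes from an SDiff(3) Riemann–Hilbert problem. The SDiff(3) symmetries are computed, and they act on the potential through a central extension. The general solution contains $4g+4$ functions of three variables, and ruled surfaces of every genus occur as characteristic varieties.

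&nbsp;

The integrability of selfdual gravity rests on a family of rational curves in a complex threefold [1]. This threefold fibres over a fixed sphere, so the hidden symmetries of Plebanski's equation [2] form a loop group of SDiff(2) [3]. For the scalar-flat Kähler metrics studied by Flaherty and Park [4] the fibration is lost. Takasaki [5] showed that a meromorphic volume form survives and that the symmetry group grows to SDiff(3). Pontecorvo [6] described the same twistor structure geometrically. The letter [5] postponed the computation of the infinitesimal symmetries, and it proposed a second, logarithmic deformation without field equations.

Costello, Paquette and Sharma [7] have since related Kodaira–Spencer theory on these twistor spaces to the Mabuchi action. Other SDiff(3) systems include Dunajski's null-Kähler equation and its hierarchy [8], and Guha's hierarchy [9]. Bogdanov and Konopelchenko [10] made closed decomposable forms a general framework for such systems. The full conformal selfduality equations and their hierarchy are treated in [11]. The 4D equations worked out in all these papers have a rational spectral curve.

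Moving curves of arbitrary genus are familiar one dimension lower, in Krichever's Whitham hierarchy [12]. In 4D, Jarov [13] has studied gauge theories on the pull-back of flat twistor space to a fixed elliptic or hyperelliptic curve. Sergyeyev [14] has found a system with an algebraic Lax pair of contact type.

In this letter we extend the result of [5] to curves of every genus and to poles of any orders adding up to four. We prove four statements:

- (A) the equivalence of an action principle, a 3-form equation and a linear system;
- (B) a twistor correspondence in both directions;
- (C) local transitivity of SDiff(3), with formulas for its action;
- (D) a description of the characteristics and of the Cauchy data.

The Lagrangian is obtained by evaluating the quadratic form of Krichever's tau function [12] on closed 2-forms. To our knowledge the theories with $g\ge1$ and this general action principle are new. As in [5], everything is holomorphic and local. Space-time $M$ is a small neighbourhood of a point $x_0\in\mathbb C^4$.

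Fix a *type* $(g;n_1,\dots,n_N)$ with $g\geq0$, $n_i\ge1$ and $\sum n_i=4$. Consider a compact curve $C$ of genus $g$ with distinct points $P_i$ and local coordinates $w_i$ centred there, given modulo $w_i^{n_i}$. Let $K$ be its canonical bundle, and put $P=\sum n_iP_i$ and $C^\circ=C\setminus\{P_1,\dots,P_N\}$.

These data have a local universal deformation $\mathcal C\to\mathcal M$. The base is smooth of dimension $3g+1$, with tangent space $H^1(K^{-1}(-P))$ and cotangent space $H^0(K^2(P))$. We choose representatives $w_i$ on $\mathcal C$, and canonical cycles $a_I,b_I$ that avoid the $P_i$.

The fields are a function $\Omega$, 1-forms $A_1,\dots,A_g$ and a map $m:M\to\mathcal M$. Let $X=m^*\mathcal C$ be the family of the curves $C_x=C_{m(x)}$. We write $z$ for a local fibre coordinate, with $z=w_i$ near $P_i$, and $d_x$ for the exterior derivative at fixed $z$. The index $i$ is often suppressed.

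The potential enters through the polynomials $U_i=\sum_{l=0}^{n_i-1}U_{il}w_i^l$ and $V_i=\sum_{l=0}^{n_i-1}V_{il}w_i^l$. Their coefficients form four pairs, which we number by $\mu=1,\dots,4$ and set equal to
$$
(U_{il},\,V_{i,n_i-1-l})=(x^\mu,\Omega_{,\mu})\quad\text{or}\quad(-\Omega_{,\mu},x^\mu).\tag{1}
$$
The sixteen choices are related by partial Legendre transformations, and we regard them as charts of one theory.

The residues of $w^{-n}d_xU\wedge d_xV$ add up to $\sum dx^\mu\wedge d\Omega_{,\mu}=0$. Hence $C_x$ carries a unique differential $\sigma\,dz$ with values in $\Lambda^2T_x^*M$, holomorphic away from the $P_i$, such that
$$
\sigma=w_i^{-n_i}\,d_xU_i\wedge d_xV_i+O(1)\ \text{ at }P_i,\qquad
\oint_{a_I}\sigma\,dz=2\pi\mathrm i\,dA_I.\tag{2}
$$

Choose a basis of the space of $a$-periods and principal parts of order at most $n_i$ with zero total residue. Let $h_r$ $(r=1,\dots,g+3)$ be abelian integrals whose differentials have these data. We take them holomorphic in $m$, with branches fixed on the cut surface. Then
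$$
\sigma=\partial_zB,\qquad B=\sum_r h_r\,t^r,\tag{3}
$$
where the $t^r$ are closed 2-forms on $M$, built from $\Omega_{,\mu\nu}$ and $dA_I$ and independent of $m$.

Near $P_i$ write $h_r=h_r^-+h_r^+$, where $h_r^-$ is a constant combination of $\log w$ and negative powers of $w$, and $h_r^+$ is holomorphic. Our Lagrangian is the 4-form
$$
\Lambda=\frac12\sum_{r,s}\tau_{rs}(m)\,t^r\wedge t^s,\qquad
\tau_{rs}=\frac1{2\pi\mathrm i}\sum_I\oint_{a_I}\!dh_r\oint_{b_I}\!dh_s+\sum_i\operatorname*{Res}_{P_i}h_s^+\,dh_r^-.\tag{4}
$$

To vary $m$ we need a formula of Rauch type. A tangent vector $\delta m$ lifts to a holomorphic vector field $Y$ along the open curve $C^\circ$. Near $P_i$, $Y$ is the variation at fixed $w$ plus a term $\xi_i\partial_w$, and the $\xi_i$ represent the Kodaira–Spencer class of $\delta m$.

The function $Yh_s$ has no monodromy around $P_i$ or $a_I$. Its $b_I$-period is $\delta\oint_{b_I}dh_s$, and near $P_i$ it equals $\delta h_s^++\xi_i\partial_wh_s$. Riemann's bilinear relation gives
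$$
\sum_i\operatorname{Res}\,(Yh_s)\,dh_r=-\frac1{2\pi\mathrm i}\sum_I\oint_{a_I}dh_r\;\delta\!\oint_{b_I}dh_s ,
$$
that is,
$$
\delta\tau_{rs}=-\sum_i\operatorname{Res}\,\xi_i\,\partial_wh_r\,\partial_wh_s\,dw.\tag{5}
$$
In particular $\tau_{rs}-\tau_{sr}$ is constant, so it contributes only an exact form to $\delta\Lambda$.

Put $G_I=\oint_{b_I}\sigma\,dz$ and $\chi=\delta U\,d_xV-\delta V\,d_xU$. Then $\delta(d_xU\wedge d_xV)=d_x\chi$, and $d_xB=d_xB^+$ near $P_i$. Integration by parts gives, modulo exact forms,
$$
\delta\Lambda\equiv-\frac12\sum_i\operatorname{Res}\,(\xi_i\,\sigma\wedge\sigma)\,dw+\sum_I\delta A_I\wedge dG_I+\sum_i\operatorname{Res}\,(w^{-n}\chi\wedge d_xB)\,dw.\tag{6}
$$
From (1) we also have
$$
\sum_i\operatorname{Res}\,(w^{-n}\chi)\,dw=-d\,\delta\Omega.\tag{7}
$$

Since $d_xU\wedge d_xV$ has zero square, $\sigma\wedge\sigma$ is a section of $K^2(P)$. By Serre duality the first term of (6) vanishes for all $\delta m$ exactly when this section does. The equations for $m$ and $A_I$ are therefore
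$$
\sigma\wedge\sigma=0,\qquad dG_I=0.\tag{8}
$$
The first consists of $3g+1$ equations containing no derivatives of the $3g+1$ moduli. The second is a system of nonlinear Maxwell equations.

Suppose that $\sigma\wedge\sigma=0$ and that $\sigma$, as a section of $K(P)\otimes\Lambda^2T_x^*M$, has no zeros. Then $\mathcal N=T_xM/\ker\sigma$ is a rank two bundle on $C_x$, and $\sigma$ identifies $\Lambda^2\mathcal N$ with $K(P)$. We call the fields *regular* if, in addition, the natural map $T_xM\to H^0(\mathcal N)$ is bijective.

Since $\deg\mathcal N=2g+2$, Riemann–Roch gives $h^0-h^1=4$. Regularity and Serre duality thus imply
$$
H^1(\mathcal N)=0,\qquad H^0(\mathcal N(-P))=0.\tag{9}
$$
Regularity is an open condition on the solutions of $\sigma\wedge\sigma=0$. We shall see that it can be met for every type and on every curve.

**(A)** *For regular fields the following conditions are equivalent.*

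*(a) All the Euler–Lagrange equations of $\Lambda$ hold.*

*(b) There is a closed decomposable 3-form on $X$ of the shape*
$$
\theta=dz\wedge\sigma+\rho,\tag{10}
$$
*where in every chart $\rho$ is holomorphic and contains no $dz$.*

*(c) The planes $\ker\sigma$ lift to an integrable holomorphic distribution on $X$ whose vector fields $L$ satisfy $Lw_i=O(w_i^{n_i})$.*

*The form and the distribution are then unique.*

We first find all forms of the shape (10). For any such form, the $dz$ part of $d\theta$ is a holomorphic differential on $C_x$, because the principal parts of $\sigma$ are closed. Its $a$-periods are $-2\pi\mathrm i\,d(dA_I)=0$, so it vanishes. Its $b$-periods then give $dG_I=0$.

Conversely, if $dG_I=0$, all monodromies of $B$ are closed, so $dB$ is single-valued and of the shape (10). The difference of two such forms contains no $dz$ and is holomorphic on the compact fibres. Hence such forms exist exactly when $dG_I=0$, and they are
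$$
\theta=dB+H,\qquad\rho=d_xB+H,\qquad H\ \text{a 3-form on }M.\tag{11}
$$

Next, $\theta$ is decomposable exactly when $\rho=\alpha\wedge\sigma$ for some 1-form $\alpha$. Its kernel then consists of the vectors $L=e-\alpha(e)\partial_z$ with $e\in\ker\sigma$. Holomorphy of $\rho$ at $P_i$ means that $\alpha(e)=O(w^n)$. So the decomposable forms (10) correspond one-to-one to the lifts in (c), with integrability not yet imposed.

A 3-form $\iota_vd^4x$ is divisible by $\sigma$ exactly when $v\in\ker\sigma$. Thus 3-forms modulo multiples of $\sigma$ make up the bundle $\mathcal N$. A change of fibre coordinate alters $d_xB$ by a multiple of $\sigma$, so $d_xB$ defines a global holomorphic section of $\mathcal N$. By regularity exactly one $H$ cancels this section and makes $\theta$ decomposable.

For this $H$, the form $\rho$ is a holomorphic multiple of $w^n\sigma=d_xU\wedge d_xV+O(w^n)$. Hence $\chi\wedge\rho=O(w^n)$, and we may replace $d_xB$ by $-H$ in the last term of (6). By (7) that term becomes $d\delta\Omega\wedge H\equiv-\delta\Omega\,dH$. The equation for $\Omega$ is therefore $dH=0$, which is $d\theta=0$. This proves (a)⇔(b).

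Finally, a frame $L_1,L_2$ of $\ker\theta$ satisfies $\iota_{[L_1,L_2]}\theta=-\iota_{L_2}\iota_{L_1}dH$. The two vectors have independent projections to $M$, so the right side vanishes exactly when $dH=0$. This proves (b)⇔(c).

The linear system can be written down at once. Where $\sigma_{34}\neq0$, use $\int\sigma_{34}\,dz$ as the fibre coordinate, so that $\sigma_{34}=1$. The distribution is then spanned by
$$
L_j=\partial_j-\sigma_{j4}\,\partial_3+\sigma_{j3}\,\partial_4-\rho_{j34}\,\partial_z,\qquad j=1,2.\tag{12}
$$
On solutions these operators commute. They are divergence-free in $(z,x^3,x^4)$ because $\partial_z\rho=d_x\sigma$.

The model of [5] is the type $(0;2,2)$. To see this, take coordinates $(p,q,\hat p,\hat q)$, put $w_1=-\lambda/m$ and $w_2=1/\lambda$, and let
$$
(U_1,V_1)=(\hat p-\Omega_{,\hat q}w_1,\ \hat q+\Omega_{,\hat p}w_1),\qquad
(U_2,V_2)=(p-\Omega_{,q}w_2,\ q+\Omega_{,p}w_2).
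$$
Write $\omega=dp\wedge d\Omega_{,p}+dq\wedge d\Omega_{,q}$ for the Kähler form, and $D=\Omega_{,p\hat p}\Omega_{,q\hat q}-\Omega_{,p\hat q}\Omega_{,q\hat p}$. Then (2) and (4) give
$$
\sigma=-\bigl(dp\wedge dq+\lambda^{-1}\omega+m\lambda^{-2}d\hat p\wedge d\hat q\bigr),\qquad
\Lambda\equiv(m-D\log m)\,d^4x.\tag{13}
$$
The equation for $m$ is $m=D$. What remains is the Mabuchi density $D-D\log D$, whose field equation is Flaherty's. The operators (12) become Park's.

The logarithmic 3-form proposed at the end of [5], read with the expansions used there, has poles of orders three and one. It belongs to the type $(0;3,1)$.

For four simple poles the Lagrangian is as explicit in every genus. Put $\omega_i=dx^i\wedge d\Omega_{,i}$, with no summation. Let $\phi_I$ be the normalized abelian integrals of the first kind, $T_{IJ}$ the period matrix and $E$ the prime form [15]. Then $B=2\pi\mathrm i\sum\phi_I\,dA_I+\sum\omega_i\log E(z,P_i)$, and
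$$
\Lambda\equiv\sum_{i<j}\log E(P_i,P_j)\,\omega_i\wedge\omega_j+2\pi\mathrm i\sum_{I,i}\phi_I(P_i)\,dA_I\wedge\omega_i+\pi\mathrm i\sum_{I,J}T_{IJ}\,dA_I\wedge dA_J.\tag{14}
$$

For $g=0$ the single modulus can be eliminated. Define $s_k$ by $\omega_1\wedge\omega_{k+1}=s_k\,d^4x$, so that
$$
s_1=\Omega_{,14}\Omega_{,23}-\Omega_{,13}\Omega_{,24},\qquad s_2=\Omega_{,12}\Omega_{,34}-\Omega_{,14}\Omega_{,23},\qquad s_3=-s_1-s_2.
$$
With $z_{ij}=z(P_i)-z(P_j)$, the density (14) is $\sum s_k\log y_k$, where $(y_1,y_2,y_3)=(z_{12}z_{34},z_{13}z_{42},z_{14}z_{23})$ has zero sum. It is stationary when $y$ is proportional to $s$. This leaves
$$
\Lambda\equiv(s_1\log s_1+s_2\log s_2+s_3\log s_3)\,d^4x.\tag{15}
$$
Constancy of $s_1:s_2:s_3$ is the general heavenly equation [16].

The theories of higher genus are still deformations of selfdual gravity. Indeed, *for every $g$, every solution of Plebanski's equation $D=1$ is the potential of a regular solution of type $(g;2,2)$.*

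To show this, choose on any curve $C$ a square root $S$ of $K$ with $H^0(S)=0$. Let $\psi_Q$ be its section with one simple pole at $Q$. This is the Szegő kernel [15], and $\psi_Q(Q')=0$ exactly when $\psi_{Q'}(Q)=0$. Hence, for fixed $P_1$ and all but finitely many $P_2$, the sections $\psi_i=\psi_{P_i}$ have no common zero and $\psi_1(P_2)\ne0$.

The differential $\psi_i^2$ has no residue, and we normalize it to $(w_i^{-2}+O(1))\,dw_i$. We scale $w_2$ so that $\psi_1\psi_2$ has residue $1$ at $P_2$. Then
$$
\sigma\,dz=\psi_1^2\,d\hat p\wedge d\hat q+\psi_1\psi_2\,\omega+\psi_2^2\,dp\wedge dq\tag{16}
$$
has the form (2), with the $A_I$ defined by its periods. Its square is proportional to $1-D$ and so vanishes. The bundle $\mathcal N=S(P_1+P_2)^{\oplus2}$ has four independent sections, and $T_xM$ injects into them. The fields are therefore regular. Since $m$ is constant, $d_xB=0$, and (b) holds with $\rho=0$.

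We turn to the general solution. By *twistor data* of the given type we mean a threefold $Z$, a smooth compact curve $C\subset Z$ of genus $g$ and a meromorphic 3-form $\nu$ without zeros, subject to two conditions:

- The poles of $\nu$ have orders $n_i$ and lie along disjoint smooth surfaces, each meeting $C$ transversally in one point $P_i$.
- The normal bundle of $C$ is generated by its sections and has $H^1=0$.

We include in the data a choice of cycles, and of coordinates $\Psi_i=(\mathcal W_i,\mathcal U_i,\mathcal V_i)$ near $P_i$ in which
$$
\nu=\mathcal W_i^{-n_i}\,d\mathcal W_i\wedge d\mathcal U_i\wedge d\mathcal V_i.\tag{17}
$$
Such coordinates exist, because a nonvanishing factor in (17) can be absorbed into $\mathcal U_i$ by one integration.

We use two theorems of Kodaira [17]. If the normal bundle of a compact submanifold has $H^1=0$, its deformations form a smooth complete family with tangent space $H^0$ of that bundle. Moreover, this family extends holomorphically over any small deformation of the ambient manifold.

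**(B)** *For any twistor data, the space of deformations of $C$ in $Z$ carries a regular solution. Its form $\theta$ is the pull-back of $\nu$, and*
$$
(\mathcal W_i,\mathcal U_i,\mathcal V_i)=(w_i,U_i,V_i)+O(w_i^{n_i}).\tag{18}
$$
*Every regular solution arises locally in this way.*

Let twistor data be given. By adjunction the normal bundle has determinant $K(P)$, so Kodaira's family $M$ has dimension four. Its curves, with the coordinates $\mathcal W_i$, define $m$. Equation (18) then defines $U_i$ and $V_i$.

The pull-back $\theta$ of $\nu$ is closed and decomposable. Its $a$-periods are closed and define the $A_I$. By (18) the 1-form $\mathcal W^{-n}d\mathcal W-w^{-n}dw$ is holomorphic, and hence so is $\theta-w^{-n}dw\wedge dU\wedge dV$. Thus (2) and (10) hold. The bundle $\mathcal N$ is the normal bundle, which gives regularity.

It remains to obtain (1). The coefficients of the $U_i,V_i$ define a map $M\to\mathbb C^8$, whose differential is the restriction $H^0(\mathcal N)\to\mathcal N|_P$. This is injective by (9). The image is Lagrangian by the residue theorem, a phenomenon familiar for anticanonical divisors [18]. A Lagrangian submanifold of $\mathbb C^8$ is locally a graph over one of the sixteen coordinate Lagrangian planes. Its generating function is $\Omega$, and (A) applies.

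Conversely, take a regular solution. The leaves of the distribution (c) are nowhere tangent to $C=C_{x_0}$. The local leaf spaces along $C$ therefore patch to a threefold $Z\supset C$, with normal bundle $\mathcal N$. The closed form $\theta$ descends to a form $\nu$ on $Z$.

On a transversal to the leaves through $P_i$ we have $w^n\theta=dw\wedge dU\wedge dV+O(w^n)$. Hence $(w,U,V)$ are coordinates there, and a correction of $U$ by $O(w^n)$ achieves (17). Extend these three functions so that they are constant on the leaves. By (c) and (2), each of $Lw$, $LU$ and $LV$ is $O(w^n)$. Since $w=0$ is a union of leaves, integration along the leaves gives (18). This proves (B).

To obtain a Riemann–Hilbert problem we need one more chart. Let $\gamma_i$ be small circles about the $P_i$, and $C_-$ the closed region outside them. The lifts $Y$ can be chosen holomorphically in $m$, since $H^1(K^{-1}(lP))=0$ for large $l$. Their flows trivialize $X$ near $C_-$.

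On the open curve $C^\circ$ all vector bundles are trivial and all surjections of bundles split. So there are a 1-form $\kappa$ without zeros and holomorphic maps $e_1,e_2:C^\circ\to T_{x_0}M$ that project to a frame of $\mathcal N$. The points $(z,\,x_0+u^1e_1(z)+u^2e_2(z))$ form a transversal to the leaves. On it $\theta=J\,\kappa\wedge du^1\wedge du^2$ with $J\neq0$.

Replace $u^1$ by $\int_0^{u^1}J\,du^1$ and project along the leaves. This gives a map $\Psi_0$ from a neighbourhood of $C_-$ in $X$ to $C^\circ\times\mathbb C^2$, with $\theta=\Psi_0^*(\kappa\wedge du^1\wedge du^2)$. Near $\gamma_i$ we then have
$$
\Psi_i=f_i\circ\Psi_0,\tag{19}
$$
where the $f_i$ are volume-preserving. They determine $Z$, and hence the solution up to $A_I\to A_I+d\varphi_I$ and $\Omega\to\Omega+\text{const}$.

The group SDiff(3) acts by composing the $f_i$ with maps that preserve (17). A generator $\Xi$ is given near each circle by $\iota_\Xi\nu=-d\beta$, where $\beta$ is an arbitrary holomorphic 1-form in $(\mathcal W_i,\mathcal U_i,\mathcal V_i)$.

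By (9), the normal component of $\Xi$ on $\gamma=\sum\gamma_i$ splits as $v_+-v_-$. Here $v_+$ and $v_-$ are sections of $\mathcal N$, holomorphic inside and outside the circles respectively. The restriction of $v_+$ to $P$ is a variation of the eight coefficients in (1), and we require it to leave the four $x^\mu$ fixed. Since $H^0(\mathcal N)=T_xM$, exactly one splitting satisfies this.

**(C)** *Every holomorphic family of volume-preserving maps starting at the identity deforms a regular solution through regular solutions. Every holomorphic family of regular solutions arises in this way near any of its members. Infinitesimally,*
$$
\delta_\beta\Omega=\frac1{2\pi\mathrm i}\oint_\gamma\beta,\qquad
\delta_\beta A_I=\frac1{2\pi\mathrm i}\oint_{a_I}\sigma(v_-,\cdot\,)\,dz.\tag{20}
$$
*The relations*
$$
[\delta_{\beta_1},\delta_{\beta_2}]=\delta_{\beta_{12}},\qquad\beta_{12}=\nu(\Xi_1,\Xi_2,\cdot\,),\tag{21}
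$$
*hold exactly on $\Omega$ and $m$, and up to gauge on the $A_I$.*

The first assertion follows by regluing $Z$ and applying Kodaira's theorems and (B). For the second, note that the transversals used above remain transversal for all nearby solutions. A family of solutions with parameter $\epsilon$ therefore gives a holomorphic family $f_i^\epsilon$, and the required maps are $f_i^\epsilon\circ(f_i^0)^{-1}$.

Varying (19) at fixed $x$ shows that $v_+$ and $v_-$ are the normal components of $\delta\Psi_i$ and $\delta\Psi_0$. Put
$$
\langle v,v'\rangle=\frac1{2\pi\mathrm i}\oint_\gamma\sigma(v,v')\,dz.
$$
By Cauchy's theorem this vanishes if both sections are holomorphic on $C_-$. For $e\in T_xM$, equation (7) now gives
$$
-e(\delta\Omega)=\langle v_+,e\rangle=\langle\Xi,e\rangle=-\frac1{2\pi\mathrm i}\oint_\gamma d\beta(e,\partial_z)\,dz=-e\Bigl(\frac1{2\pi\mathrm i}\oint_\gamma\beta\Bigr).
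$$
This proves the first formula in (20), which also fixes the free constant. The second follows by integrating $\delta\theta=d(\iota_{\delta\Psi_0}\nu)$ over $a_I$.

On the $f_i$ the commutator acts as $[\Xi_1,\Xi_2]$, and $\iota_{[\Xi_1,\Xi_2]}\nu=-d\beta_{12}$. So only the constant in $\Omega$ has to be checked in (21). Varying (20) gives
$$
\delta_1\delta_2\Omega=\frac1{2\pi\mathrm i}\oint_\gamma d\beta_2(v_{1+},\partial_z)\,dz=\langle v_{1+},\Xi_2\rangle.
$$
We have $\langle v_{1-},v_{2-}\rangle=0$. We also have
$$
\langle v_{1+},v_{2+}\rangle=\sum_i\operatorname{Res}\,w^{-n}(\delta_1U\,\delta_2V-\delta_1V\,\delta_2U)\,dw=0,
$$
because one member of each pair (1) is held fixed. Therefore
$$
[\delta_1,\delta_2]\Omega=-\langle v_{1+},v_{2-}\rangle-\langle v_{1-},v_{2+}\rangle=\langle\Xi_1,\Xi_2\rangle=\delta_{\beta_{12}}\Omega,
$$
and (C) is proved.

The algebra (21) consists of 1-forms modulo exact forms. It is the Lichnerowicz–Roger central extension of the divergence-free vector fields [19], and its centre acts nontrivially. For example, the commuting fields $\partial_{\mathcal U}$ and $\mathcal W^{n-1}\partial_{\mathcal V}$ at one pole give $\beta_{12}=d\mathcal W/\mathcal W$, which shifts $\Omega$ by $1$. In this respect $\Omega$ behaves like the logarithm of the SDiff(2) Toda tau function [20].

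We finally determine how large these theories are. The density $\ell=\Lambda/d^4x$ depends only on $\Omega_{,\mu\nu}$, $F_I=dA_I$ and $m$. At a regular value of these arguments, define
$$
R=\{[k]\in\mathbb P(T_x^*M):\ k\wedge\sigma(z)=0\text{ for some }z\in C\},\tag{22}
$$
with $\sigma$ again read as a section of $K(P)\otimes\Lambda^2T_x^*M$. This is the image of the ruled surface $\mathbb P(\mathcal N^*)$, so it is irreducible.

**(D)** *Modulo gauge, the characteristic variety of the field equations is $R$. On a hyperplane whose conormal lies outside $R$, the Cauchy problem near the given value has a unique local solution up to gauge. Its data are four functions and $2g$ divergence-free vector fields, that is, $4g+4$ functions of three variables.*

The regular value extends to a solution with constant $\Omega_{,\mu\nu}$, $F_I$ and $m$, for which $d_xB=H=0$. Let $k\notin R$, and let a dot denote a solution of the linearized equations proportional to $e^{k\cdot x}$. We claim that it is pure gauge.

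Since $d_xB=0$ in the background, the proof of (A) applies to the first variation. It gives a 3-form $\dot H$ with $k\wedge\dot H=0$ such that, in each chart, $\dot\rho=k\wedge\dot B+\dot H$ is holomorphic and divisible by $\sigma$. Now $k\wedge\dot\rho=0$, while $k\wedge\sigma$ has no zeros. Hence $\dot\rho=\zeta\,k\wedge\sigma$, where $\zeta\partial_z$ is a local section of $K^{-1}(-P)$.

On an overlap of charts $\dot\rho$ jumps by $\xi\,k\wedge\sigma$, where $\xi$ is the Kodaira–Spencer cocycle of $\dot m$. So $\xi$ is the coboundary of $\zeta$, and $\dot m=0$.

The forms $\dot t^r$ are closed plane waves, hence divisible by $k$. It follows that $\dot\sigma=k\wedge\eta$ for a section $\eta$ of $K(P)\otimes T^*M$. The equation $\sigma\wedge\dot\sigma=0$ lets us take $\eta$ in $K(P)\otimes\mathcal N^*\cong\mathcal N$. By regularity, $\eta=\iota_v\sigma$ for a vector $v\in T_xM$.

Now compare principal parts. The forms $k$, $d_xU$ and $d_xV$ are independent at $P_i$, so $\dot U=v(U)$ and $\dot V=v(V)$. The coefficients $x^\mu$ in (1) are not varied, so $v=0$. Therefore $\dot\Omega=0$ and $\dot F_I=0$, as claimed.

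Equivalently, for $k\notin R$ the Hessian of $\ell$ is nondegenerate on the variations $(k_\mu k_\nu\dot\Omega,\ k\wedge\dot A_I,\ \dot m)$. These variations form a bundle over $\mathbb P^3$ with determinant $\mathcal O(-2-2g)$. The determinant of the restricted Hessian is thus a form of degree $4g+4$ in $k$. Its zero set is a surface contained in the irreducible variety $R$, so it equals $R$.

For the Cauchy problem choose linear coordinates $x^0,\dots,x^3$ with $dx^0\notin R$, and let $j,l$ run over $1,2,3$. Write
$$
\delta\ell=\ell^{\mu\nu}\delta\Omega_{,\mu\nu}+\tfrac12\ell_I^{\mu\nu}\delta F_{I\mu\nu}+\ell_m\delta m.
$$
The field equations are $\ell_m=0$, $\partial_\mu\ell_I^{\mu\nu}=0$ and $\partial_\mu\partial_\nu\ell^{\mu\nu}=0$. By the nondegeneracy just proved, on the set $\ell_m=0$ the quantities $\Omega_{,00}$, $F_{I0j}$ and $m$ are holomorphic functions of
$$
\mathbf u=(\Omega_{,jl},\ \Omega_{,0j},\ F_{Ijl},\ \ell_I^{0j},\ \ell^{00}).
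$$
With an auxiliary vector $\Pi^j$, the evolution equations become
$$
\begin{aligned}
\partial_0\Omega_{,jl}&=\tfrac12(\partial_j\Omega_{,0l}+\partial_l\Omega_{,0j}),&\qquad\partial_0\Omega_{,0j}&=\partial_j\Omega_{,00},\\
\partial_0F_{Ijl}&=\partial_jF_{I0l}-\partial_lF_{I0j},&\partial_0\ell_I^{0j}&=-\partial_l\ell_I^{lj},\\
\partial_0\ell^{00}&=\partial_j(\Pi^j-2\ell^{0j}),&\partial_0\Pi^j&=-\partial_l\ell^{jl}.
\end{aligned}\tag{23}
$$
This is a first order Cauchy–Kovalevskaya system for $(\mathbf u,\Pi^j)$. It preserves the remaining conditions: $\Omega_{,0j}$ is a spatial gradient, $\Omega_{,jl}$ is a spatial Hessian, and $\epsilon^{jll'}F_{Ill'}$ and $\ell_I^{0j}$ are divergence-free.

Only the divergence of $\Pi^j$ affects $\mathbf u$. The free data are therefore $\Omega$, $\Omega_{,0}$, $\ell^{00}$, $\partial_j\Pi^j$ and the $2g$ divergence-free fields. Each of the latter contains two functions of three variables. This proves (D).

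It remains to show that every type has regular solutions, and that the genus is visible in $R$. On any $(C,P)$ take a general line bundle $N_1$ of degree $g+1$, and put $N_2=K(P)\otimes N_1^{-1}$. If $H^1(N_j(-z))\neq0$ for some $z$, then $N_j=K(z-\Delta)$ with $\Delta$ effective of degree $g-2$. Such bundles form a family of dimension less than $g$, so neither $N_j$ is one of them.

Hence both $N_j$ have $H^1=0$ and define pencils $\lambda_j:C\to\mathbb P^1$ without base points. The isomorphism $N_1\otimes N_2=K(P)$ gives the total space of $N_1\oplus N_2$ a 3-form with the required poles. Together with the zero section this provides twistor data, and (B) gives a regular solution.

In this example $R$ is swept out by the lines joining $\lambda_1(z)$ to $\lambda_2(z)$ on two skew lines of $\mathbb P^3$. Let $g\ge1$ and fix $z$. Suppose that $z+z'$ lies in a fibre of both pencils. Then $N_1(-z-z')$ and $N_1(z+z'-P)$ both lie on the theta divisor.

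For all but finitely many $z'$, these conditions place $N_1$ on two distinct translates of that irreducible divisor, which meet in codimension two. Each remaining $z'$ excludes only a divisor of bundles $N_1$. For general $N_1$ there is thus no such $z'$, and $(\lambda_1,\lambda_2)$ is birational onto its image. So *$R$ is birational to $C\times\mathbb P^1$ and has degree $\deg\mathcal N=2g+2$.* No family of lines with a rational parameter can sweep out such a surface.

These examples vary holomorphically with $(C,P)$, so for $g\geq1$ the complex structure of $C$ is a nonconstant function of $\mathbf u$. Admissible Cauchy data with $\mathbf u$ affine in the $x^j$ can take any two nearby values at two given points. Hence there are solutions whose spectral curve changes its complex structure from point to point.

In summary, the SDiff(3) structure found in [5] extends to an infinite family of 4D Lagrangian theories, one for each genus and each partition of four. Each has a volume-preserving linear system, a twistor description of all its regular solutions and a locally transitive SDiff(3) symmetry. The number $4g+4$ separates the genera, and the type $(g;2,2)$ contains all of selfdual gravity. For $g\ge1$ the ruled surface $R$ takes the place of the light cone, and we do not claim that the general solution defines a metric.

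There is a suggestive parallel with string theory. The four $\omega_i$ in (14) are null vectors of the six-dimensional space $\Lambda^2T^*M$, and their sum is zero. If they are read as external momenta and the $dA_I$ as loop momenta, then (14) is the Koba–Nielsen exponent and $\sigma\wedge\sigma=0$ is the system of scattering equations [21]. In view of [7], one may expect (4) to be the space-time reduction of Kodaira–Spencer theory on $Z$. That identification is not proved here.
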